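# Bimonoidal Coherence by Linear Extension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coherence theorems for bimonoidal categories specify which formal diagrams of sums, products, and distributivity morphisms commute. We give one short proof of Laplaza's two coherence theorems, their nonsymmetric analogues, and the braided theorem conjectured by Blass and Gurevich. The distributivity morphisms need not be invertible. The proof reads the axioms as multilinearity and checks multilinear identities on generators. The same method proves Baez's Conjecture and its braided version without a flatness assumption.

## Introduction

A *bimonoidal category* has a symmetric monoidal sum $\oplus$, a monoidal product $\otimes$, and distributivity morphisms

$$\delta^l: A\otimes(B\oplus C)\to (A\otimes B)\oplus(A\otimes C),\qquad \delta^r:(A\oplus B)\otimes C\to (A\otimes C)\oplus(B\otimes C).$$

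Its *type* is plain, braided, or symmetric, according to the structure on $\otimes$. A formal composite of structure morphisms is a *path*. Its *distortion* records how it permutes monomials and how it permutes or braids the factors of each monomial.

The central result on these categories in the work of Johnson and Yau **[JY]** is the following. Their strictification theorems, their proof of Baez's Conjecture, and their matrix construction rest on it.

**Coherence Theorem.** *Suppose that the value of each $\delta$-prime edge in a bimonoidal category is a monomorphism. Then two parallel paths have the same value if they have the same distortion. In the plain and symmetric types, they also have the same value if their domain is regular.*

The terms are defined in Section 4, where this is Theorem 4.6. It comprises five theorems of **[JY]**.

| type | regular domain | equal distortion |
|---|---|---|
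| symmetric | I.3.9.1, after **[Lap72a]** | I.4.4.3, after **[Lap72b]** |
| plain | I.3.10.7 | I.4.5.8 |
| braided | | II.5.4.4, conjectured in **[BG20]** |

Following Laplaza, the proof in **[JY]** rewrites objects and paths in stages, removing zeros, then distributivity morphisms, then units. At each stage the reductions must be shown compatible with the edges of a path.

We replace these stages by one principle from linear algebra: a multilinear map is determined by its values on a basis. It shows that the functor that adds up formal sums respects the whole bimonoidal structure, and the theorem follows. We use no rewriting of paths, no termination or confluence argument, and no strictification. The only results quoted are the classical coherence theorems for a *single* monoidal product (Theorem 2.2), which **[JY]** also assumes. The matrix and $K$-theory results of **[JY]** are not treated here.

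**Organization.** Section 1 states the axioms in terms of linearity. Section 2 introduces formal sums and the basis principle. Section 3 proves that summation is multiplicative, and Section 4 deduces coherence. Section 5 proves Baez's Conjecture. Section 6 discusses earlier work.

**Reading Guide.** The core of the argument is Lemma 2.3 and Section 3. Lemma 1.7 only reconciles two lists of axioms and may be skipped at first.

## 1. Bimonoidal Categories and Linearity

We write $\alpha,\lambda,\rho,\xi$ for associativity, unit, and braiding isomorphisms, with a superscript $\oplus$ or $\otimes$. Associativity moves brackets to the right.

**Definition 1.1.** A *linear functor* between symmetric monoidal categories, written additively, is an oplax symmetric monoidal functor. Thus it has natural constraints $F_2:F(A\oplus B)\to FA\oplus FB$ and $F_0:F0\to 0$ such that

$$
\begin{aligned}
(1\oplus F_2)\,F_2\circ F\alpha^\oplus&=\alpha^\oplus\circ(F_2\oplus1)\,F_2, &\qquad F\lambda^\oplus&=\lambda^\oplus\circ(F_0\oplus 1)\,F_2,\\
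F_2\circ F\xi^\oplus&=\xi^\oplus\circ F_2, & F\rho^\oplus&=\rho^\oplus\circ(1\oplus F_0)\,F_2 .
\end{aligned}\tag{1.2}
$$

It is *strong* if $F_2$ and $F_0$ are invertible. A natural transformation $\theta:F\to G$ is *linear* if

$$G_2\circ\theta_{A\oplus B}=(\theta_A\oplus\theta_B)\circ F_2\qquad\text{and}\qquad G_0\circ\theta_0=F_0. \tag{1.3}$$

Composites of linear functors are linear. So is the pointwise sum $F\oplus G$, whose constraints are $F_2\oplus G_2$ followed by the interchange of the middle two summands, and $\lambda^\oplus_0(F_0\oplus G_0)$. The constant functor $0$ has constraints $(\lambda_0^\oplus)^{-1}$ and $1_0$. Linear transformations are closed under composition, pointwise sum, whiskering by linear functors, and taking inverses when these exist. ◇

**Definition 1.4.** Let $\mathsf C$ be a category with a symmetric monoidal structure $(\oplus,0)$, a monoidal structure $(\otimes,\mathbb 1)$, natural transformations $\delta^l,\delta^r$ as above, and natural isomorphisms

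$$\lambda^\bullet_A:0\otimes A\to0,\qquad \rho^\bullet_A:A\otimes 0\to 0.$$

Give $L_A=A\otimes-$ the constraints $(\delta^l,\rho^\bullet_A)$, and give $R_A=-\otimes A$ the constraints $(\delta^r,\lambda^\bullet_A)$.

Consider an expression built from $\otimes$ and linear functors, in which each variable occurs once. As a functor of any one variable, it is a composite of those functors and functors $L_A$ and $R_A$. We always give it the composite constraints. A natural transformation between such expressions is *multilinear* if it satisfies (1.3) in each variable separately.

We call $\mathsf C$ a *bimonoidal category* if the following hold.

- **(B1)** Each $L_A$ and each $R_A$ is a linear functor.
- **(B2)** The transformations $\alpha^\otimes$, $\lambda^\otimes$, $\rho^\otimes$ are multilinear.
- **(B3)** The transformations $\delta^r_{A,B,-}:L_{A\oplus B}\to L_A\oplus L_B$ and $\lambda^\bullet:L_0\to 0$ are linear.

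It is *braided* or *symmetric* if $\otimes$ is equipped with a braiding or a symmetry such that:

- **(B4)** The transformation $\xi^\otimes$ is multilinear.

It is *tight* if $\delta^l$ and $\delta^r$ are invertible. ◇

**Explanation 1.5.** For each morphism $f:A\to A'$, the transformations $f\otimes-:L_A\to L_{A'}$ and $-\otimes f:R_A\to R_{A'}$ are linear, because the constraints are natural in $A$. Together with whiskering, this shows that multilinear transformations are closed under

- composition and inversion,
- application of a linear functor,
- products $\theta\otimes\theta'$ in disjoint sets of variables, and
- substitution of an expression as above, in new variables, for a variable. ◇

**Explanation 1.6.** Writing out (1.2) and (1.3) gives Laplaza's axioms one for one; compare **[Elg21**, §2**]**.

| condition | axioms of **[Lap72a]** |
|---|---|
| (B1) | I, III–V, XIX–XXII |
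| (B2) | VI–VIII, XIII, XIV, XVI–XVIII, XXIII, XXIV |
| (B3) | IX–XII |
| (B4) | II, XV, and their two variants in the other variable |

For a symmetry, the two variants are equivalent to II and XV. In **[Lap72a]** and **[JY]**, the definition also requires $\delta^l$ and $\delta^r$ to be monomorphisms. We make no such assumption until Lemma 4.5. ◇

In the braided type, **[JY]** starts from fewer axioms, corresponding to those of **[BG20]**. The next lemma recovers the rest, so we do not need Theorem II.2.2.1 of **[JY]**.

**Lemma 1.7.** *Suppose $\otimes$ is braided. Then (B1)–(B3) follow from (B4) and these ten axioms:*

- *$L_A$ satisfies the equations in (1.2) for $\xi^\oplus$, $\alpha^\oplus$, and $\rho^\oplus$ (I, V, XXI).*
- *$\alpha^\otimes$ is linear in its third variable (VI, XVIII), and $\lambda^\otimes$ is linear (XIV, XXIII).*
- *$\delta^r_{A,B,-}$ is linear (IX, XII), and $\lambda^\bullet_0=\rho^\bullet_0$ (X).*

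*Proof.* The fourth equation in (1.2) for $L_A$ follows from $\lambda^\oplus=\rho^\oplus\xi^\oplus$. By (B4), the isomorphism $\xi^\otimes_{A,-}:L_A\to R_A$ respects the constraints, so $R_A$ is also linear. This proves (B1).

The transformation $\rho^\otimes=\lambda^\otimes\xi^\otimes_{-,\mathbb 1}$ is linear. Consider the hexagon axiom for $\otimes$:

$$\alpha_{B,C,A}\circ\xi_{A,B\otimes C}\circ\alpha_{A,B,C}=(1\otimes\xi_{A,C})\circ\alpha_{B,A,C}\circ(\xi_{A,B}\otimes 1).$$

Every factor other than $\alpha_{B,C,A}$ is invertible and linear in $C$. Hence $\alpha^\otimes$ is linear in its second variable. Now every factor other than $\alpha_{A,B,C}$ is linear in $A$, so $\alpha^\otimes$ is linear in its first variable. This proves (B2).

Finally, XII and X say that $\rho^\bullet:R_0\to0$ is linear. By (B4) we have $\lambda^\bullet=\rho^\bullet\xi^\otimes_{0,-}$, which is therefore linear. This proves (B3). ∎

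## 2. Formal Sums

**Definition 2.1.** For a category $\mathsf M$, define the category $\mathsf{Sum}(\mathsf M)$ as follows.

- An object $u$ is a bracketed formal sum of symbols $0$ and $[A]$, with $A\in\mathsf M$. Its *index set* $|u|$ is the set of occurrences of symbols $[A]$, ordered from left to right. The object of $\mathsf M$ at index $i$ is the *entry* $u_i$.
- A morphism $(\sigma;f_i):u\to v$ consists of a bijection $\sigma:|u|\to|v|$ and *components* $f_i:u_i\to v_{\sigma i}$ in $\mathsf M$. Morphisms are composed by composing bijections and components.

Formal sum makes this a symmetric monoidal category. Its structure isomorphisms are the canonical bijections of disjoint unions, with identity components. We call the objects $[A]$ *singletons*. ◇

Since adjacent transpositions generate the symmetric groups, each morphism with identity components is built by $\circ$ and $\oplus$ from identities, $\alpha^\oplus,\lambda^\oplus,\rho^\oplus,\xi^\oplus$, and their inverses. Together with the morphisms $[f]:[A]\to[B]$, these generate all of $\mathsf{Sum}(\mathsf M)$.

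Let $\mathsf B$ be the groupoid with objects $n\ge0$, no morphisms between distinct objects, and $\mathrm{Aut}(n)$ the trivial group, the braid group $B_n$, or the symmetric group $\Sigma_n$, according to type. It is a strict monoidal category of that type under addition.

**Theorem 2.2** (Mac Lane **[ML98**, VII.2, XI.1**]**; Joyal–Street **[JS93**, §2**]**)**.**

1. *For each symmetric monoidal category $(\mathsf C,\oplus)$, there is a strict symmetric monoidal functor $S:\mathsf{Sum}(\mathsf C)\to\mathsf C$ with $S[A]=A$ and $S[f]=f$.*
2. *Let $\mathsf W$ be the free plain, braided, or symmetric monoidal category on a set $Y$, whose objects are the bracketed products of $\mathbb 1$ and elements of $Y$. The strict monoidal functor $\mathsf W\to\mathsf B$ of that type sending each $y\in Y$ to $1$ is faithful.*

We call $S$ the *summation functor*. It is linear, with identity constraints.

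**Lemma 2.3** (Linear Extension)**.** *Let $F,G:\mathsf{Sum}(\mathsf M)\to\mathsf C$ be linear functors, with $G$ strong. Each family $\theta_{[A]}:F[A]\to G[A]$ that is natural in $A\in\mathsf M$ extends uniquely to a linear transformation $\theta:F\to G$.*

*Proof.* The equations (1.3) force the recursive definition

$$\theta_0=G_0^{-1}F_0,\qquad \theta_{u\oplus v}=G_2^{-1}(\theta_u\oplus\theta_v)F_2 .$$

It remains to prove naturality. The morphisms $h$ with $Gh\circ\theta=\theta\circ Fh$ include identities and each $[f]$. They are closed under composition and inversion. They are also closed under $\oplus$, by the naturality of $F_2$ and $G_2$.

So let $h$ be one of $\alpha^\oplus,\lambda^\oplus,\rho^\oplus,\xi^\oplus$. Its equation in (1.2) has the form $c'_F\circ Fh=h\circ c_F$, where $c$ and $c'$ are built from constraints. By construction $c_G\theta=\bar\theta c_F$ and $c'_G\theta=\bar\theta'c'_F$, where $\bar\theta$ and $\bar\theta'$ are the corresponding sums of components of $\theta$ and $1_0$. The naturality of $h$ in $\mathsf C$ gives

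$$c'_G\circ Gh\circ\theta=h\,\bar\theta\, c_F=\bar\theta'\,h\,c_F=c'_G\circ\theta\circ Fh .$$

Cancel the isomorphism $c'_G$. ∎

Applying uniqueness to one variable at a time gives the following.

**Basis Principle.** *Two parallel multilinear transformations with variables in $\mathsf{Sum}(\mathsf M)$, whose codomain is strong in each variable, are equal if they agree on tuples of singletons.*

**Definition 2.4.** Let $\mathsf M$ be monoidal. Define $u\otimes v$ by replacing each symbol $[v_j]$ in $v$ by a copy of $u$ in which each $[u_i]$ is replaced by $[u_i\otimes v_j]$. Thus

$$|u\otimes v|=|u|\times|v|,\qquad (u\otimes v)_{(i,j)}=u_i\otimes v_j .$$

On morphisms, put $(\sigma;f_i)\otimes(\tau;g_j)=(\sigma\times\tau;f_i\otimes g_j)$. The unit is $[\mathbb 1]$.

On index sets, each structure morphism is the canonical bijection for disjoint unions and Cartesian products. The components of $\delta^l,\delta^r,\lambda^\bullet,\rho^\bullet$ are identities. The components of $\alpha^\otimes,\lambda^\otimes,\rho^\otimes$, and of $\xi^\otimes$ when $\mathsf M$ is braided, are the corresponding isomorphisms in $\mathsf M$. ◇

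**Lemma 2.5.** *The category $\mathsf{Sum}(\mathsf M)$ is tight bimonoidal, of the same type as $\mathsf M$. A strict monoidal functor $T$ of that type induces, entrywise, a functor $\mathsf{Sum}(T)$ that strictly preserves all the structure. If $T$ is faithful, then so is $\mathsf{Sum}(T)$.*

*Proof.* In each axiom, the two sides rearrange a tuple of indices in the same way, so their bijections agree. For the pentagon, unit, hexagon, and symmetry axioms of $\otimes$, the components agree by the same axiom in $\mathsf M$. For every other axiom, the two components at an index are both identities or are the same single structure isomorphism of $\mathsf M$. Naturality and the assertions about $T$ hold componentwise. ∎

## 3. Summation Is Multiplicative

Fix a bimonoidal category $\mathsf C$ of any type. We form $\mathsf{Sum}(\mathsf C)$ using the product of $\mathsf C$, and $S:\mathsf{Sum}(\mathsf C)\to\mathsf C$ using its sum.

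**Motivation 3.1.** We want a morphism $\big(\bigoplus_i A_i\big)\otimes\big(\bigoplus_j B_j\big)\to\bigoplus_{i,j}A_i\otimes B_j$ that multiplies out brackets. It should be the bilinear extension of the identity of $A\otimes B$. Lemma 2.3 asks only that the *codomain* be strong. This holds for $S(u\otimes v)$ because $\mathsf{Sum}(\mathsf C)$ is tight, even when $\mathsf C$ is not. ◇

**Proposition 3.2.** *There is a multilinear transformation*

$$\Delta_{u,v}:Su\otimes Sv\to S(u\otimes v)\qquad\text{with}\qquad\Delta_{[A],[B]}=1_{A\otimes B}.$$

Explicitly, multilinearity means

$$S(\delta^l)\circ\Delta_{u,v\oplus v'}=(\Delta_{u,v}\oplus\Delta_{u,v'})\circ\delta^l,\qquad S(\rho^\bullet)\circ\Delta_{u,0}=\rho^\bullet, \tag{3.3}$$

$$S(\delta^r)\circ\Delta_{u\oplus u',v}=(\Delta_{u,v}\oplus\Delta_{u',v})\circ\delta^r,\qquad S(\lambda^\bullet)\circ\Delta_{0,v}=\lambda^\bullet. \tag{3.4}$$

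*Proof.* For fixed $A$, Lemma 2.3 extends the identities $1_{A\otimes B}$ to a linear transformation

$$\Delta_{[A],-}:L_AS\to SL_{[A]}.$$

It is natural in $A$. Indeed, for $f:A\to A'$, both $S([f]\otimes 1)\circ\Delta_{[A],v}$ and $\Delta_{[A'],v}\circ(f\otimes1)$ are linear in $v$, and they agree on singletons.

For fixed $v$, Lemma 2.3 therefore extends the morphisms $\Delta_{[A],v}$ to a linear transformation

$$\Delta_{-,v}:R_{Sv}S\to SR_v.$$

This defines $\Delta$, makes it natural in $u$, and gives (3.4).

We show by induction on $u$ that $\Delta_{u,-}$ is natural and linear. For singletons this holds by construction. By (3.4),

$$\Delta_{0,v}=S(\lambda^\bullet)^{-1}\circ\lambda^\bullet,\qquad \Delta_{u\oplus u',v}=S(\delta^r)^{-1}\circ(\Delta_{u,v}\oplus\Delta_{u',v})\circ\delta^r .$$

Every factor on the right is natural and linear in $v$, by the induction hypothesis and by (B3) in $\mathsf C$ and in $\mathsf{Sum}(\mathsf C)$. Here we use that composition with the strict symmetric monoidal functor $S$ preserves pointwise sums of linear functors and the functor $0$. ∎

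**Proposition 3.5.** *The triple $(S,\Delta,1_{\mathbb 1})$ is a lax monoidal functor for $\otimes$, braided if $\mathsf C$ is braided or symmetric. That is,*

$$
\begin{gathered}
S(\alpha^\otimes)\circ\Delta_{u\otimes v,w}\circ(\Delta_{u,v}\otimes1)=\Delta_{u,v\otimes w}\circ(1\otimes\Delta_{v,w})\circ\alpha^\otimes,\\
S(\lambda^\otimes)\circ\Delta_{[\mathbb 1],u}=\lambda^\otimes,\qquad S(\rho^\otimes)\circ\Delta_{u,[\mathbb 1]}=\rho^\otimes,\qquad S(\xi^\otimes)\circ\Delta_{u,v}=\Delta_{v,u}\circ\xi^\otimes .
\end{gathered}
$$

*Proof.* Both sides of each equation are multilinear by Proposition 3.2, (B2), (B4), and Explanation 1.5. The codomains $S(u\otimes(v\otimes w))$, $Su$, and $S(v\otimes u)$ are strong in each variable. On singletons every $\Delta$ is an identity, so the two sides are the same structure isomorphism of $\mathsf C$. Apply the Basis Principle. ∎

## 4. The Coherence Theorem

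**Definition 4.1.** Let $X=Y\sqcup\{0^X,1^X\}$ be a set, and let $X^{\mathsf{fr}}$ be the set of formal expressions built from $X$ by $\oplus$ and $\otimes$. Fix a type.

- An *elementary edge* is a formal identity, a formal component of a structure morphism of that type, or the formal inverse of such a component other than $\delta^l$ and $\delta^r$. Its arguments lie in $X^{\mathsf{fr}}$, with $0^X$ and $1^X$ serving as the two units.
- A *prime edge* is obtained from an elementary edge by finitely many operations $e\mapsto e\oplus1_c$, $1_c\oplus e$, $e\otimes 1_c$, $1_c\otimes e$, with $c\in X^{\mathsf{fr}}$. It is *$\delta$-prime* if that elementary edge is $\delta^l$ or $\delta^r$.
- A *path* is a finite composable sequence of prime edges.

An *assignment* in a bimonoidal category $\mathsf C$ is a function $\varphi:X\to\mathrm{Ob}\,\mathsf C$ with $\varphi 0^X=0$ and $\varphi 1^X=\mathbb 1$. Interpreting the formal symbols in $\mathsf C$ gives each path $p:a\to b$ a *value* $\varphi p:\varphi a\to\varphi b$. ◇

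**Definition 4.2.** The *distortion* of a path is its value in $\mathsf{Sum}(\mathsf B)$ under the assignment with $y\mapsto[1]$ for all $y\in Y$.

In the symmetric type, $a\in X^{\mathsf{fr}}$ is *regular* if its image in the polynomial rig $\mathbb N[Y]$ is a sum of distinct square-free monomials. In the plain type, it is *regular* if its image in the noncommutative polynomial rig $\mathbb N\langle Y\rangle$ is a sum of distinct monomials. The empty sum and the empty monomial are allowed. ◇

**Explanation 4.3.** Erasing the bracketing and the symbols $0$ turns an object of $\mathsf{Sum}(\mathsf B)$ into a finite sequence of nonnegative integers, and it leaves the morphisms unchanged. According to type, the result is the distortion category $\mathcal D^{\mathsf{ad}}$, $\mathcal D^{\mathsf{br}}$, or $\mathcal D$ of **[JY]**. So equality of distortions has the same meaning here as there. ◇

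Fix an assignment $\varphi$ in $\mathsf C$, and let $\tilde\varphi$ be the assignment in $\mathsf{Sum}(\mathsf C)$ with $\tilde\varphi y=[\varphi y]$ for $y\in Y$. Define the *expansion* $\nu_a:\varphi a\to S\tilde\varphi a$ recursively by

$$\nu_x=1\quad(x\in X),\qquad \nu_{a\oplus b}=\nu_a\oplus\nu_b,\qquad \nu_{a\otimes b}=\Delta_{\tilde\varphi a,\tilde\varphi b}\circ(\nu_a\otimes\nu_b).$$

**Lemma 4.4.** *Each path $p:a\to b$ satisfies $\nu_b\circ\varphi p=S(\tilde\varphi p)\circ\nu_a$.*

*Proof.* The equation holds for identities, and it is preserved by composition and by passage to a formal inverse. It passes from $e$ to $e\oplus1$ and $1\oplus e$ because $S$ preserves $\oplus$. It passes to $e\otimes1$ and $1\otimes e$ because $\Delta$ is natural.

So suppose that $p$ is a formal component of a structure morphism. By the naturality of that structure morphism in $\mathsf C$, we can move the expansions of its arguments past $\varphi p$. What remains is an equation already proved.

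| structure morphism | remaining equation |
|---|---|
| $\alpha^\oplus,\lambda^\oplus,\rho^\oplus,\xi^\oplus$ | $S$ is strict symmetric monoidal |
| $\delta^l,\rho^\bullet$ | (3.3) |
| $\delta^r,\lambda^\bullet$ | (3.4) |
| $\alpha^\otimes,\lambda^\otimes,\rho^\otimes,\xi^\otimes$ | Proposition 3.5 |

For example, for $\delta^l$ with arguments $c,d,d'$, the left side is

$$
\begin{aligned}
(\Delta\oplus\Delta)\big((\nu_c\otimes\nu_d)\oplus(\nu_c\otimes\nu_{d'})\big)\,\delta^l
&=(\Delta\oplus\Delta)\,\delta^l\,\big(\nu_c\otimes(\nu_d\oplus\nu_{d'})\big)\\
&=S(\delta^l)\,\nu_{c\otimes(d\oplus d')}. \qquad∎
\end{aligned}
$$

**Lemma 4.5.** *If the value of each $\delta$-prime edge is a monomorphism, then so is each $\nu_b$.*

*Proof.* Let $O=\{\varphi a: a\in X^{\mathsf{fr}}\}$, and let $\mathcal E$ be the class of composites in $\mathsf C$ of values of prime edges. A prime edge that is not $\delta$-prime has an invertible value, so $\mathcal E$ consists of monomorphisms. The class $\mathcal E$ contains every structure morphism at objects of $O$ and the inverses of the additive ones. It is closed under $\otimes$, because $f\otimes g=(f\otimes1)(1\otimes g)$, and likewise under $\oplus$.

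Consider only formal sums whose entries lie in $O$. They are closed under $\oplus$ and $\otimes$, they include each $\tilde\varphi a$, and $S$ sends them into $O$. If a morphism $h$ between them has identity components, then $Sh\in\mathcal E$ by the remark after Definition 2.1. This applies to the inverses of $\delta^l,\delta^r,\lambda^\bullet,\rho^\bullet$ in $\mathsf{Sum}(\mathsf C)$.

Hence (3.3) gives $\Delta_{[A],v}\in\mathcal E$ by induction on $v$, and then (3.4) gives $\Delta_{u,v}\in\mathcal E$ by induction on $u$. It follows from the definition of $\nu$ that $\nu_b\in\mathcal E$. ∎

**Theorem 4.6** (Coherence)**.** *Let $\mathsf C$ be a plain, braided, or symmetric bimonoidal category. Let $\varphi$ be an assignment in $\mathsf C$ for which the value of each $\delta$-prime edge is a monomorphism. Two paths $p,q:a\to b$ satisfy $\varphi p=\varphi q$ in each of the following cases.*

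1. *They have the same distortion.*
2. *The type is plain or symmetric, and $a$ is regular.*

*Proof.* Let $\mathsf W$ be as in Theorem 2.2, and let $\omega$ be the assignment in $\mathsf{Sum}(\mathsf W)$ with $\omega y=[y]$. We first show that $\omega p=\omega q$.

In case (1), the functor $\mathsf{Sum}(\mathsf W)\to\mathsf{Sum}(\mathsf B)$ sends $\omega p$ and $\omega q$ to the two distortions. It is faithful by Theorem 2.2 and Lemma 2.5.

In case (2), there is at most one morphism $\omega a\to\omega b$. Indeed, the entries of $\omega a$ represent the monomials of $a$, which are distinct. Morphisms of $\mathsf W$ preserve monomials, so the bijection of index sets is forced. By Theorem 2.2, each component is determined by its image in $\mathsf B$. In the plain type this image is an identity. In the symmetric type it is a permutation that matches equal letters, and it is unique because the monomial is square-free.

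Now let $T:\mathsf W\to(\mathsf C,\otimes)$ be the strict monoidal functor of the given type that extends $\varphi|_Y$. Applying $\mathsf{Sum}(T)$ to $\omega p=\omega q$ gives $\tilde\varphi p=\tilde\varphi q$. By Lemma 4.4,

$$\nu_b\circ\varphi p=S(\tilde\varphi p)\circ\nu_a=S(\tilde\varphi q)\circ\nu_a=\nu_b\circ\varphi q .$$

By Lemma 4.5, we can cancel $\nu_b$. ∎

The monomorphism assumption is used only in this last cancellation. It holds in every flat bimonoidal category in the sense of **[JY]**, and in particular in every tight one.

## 5. Baez's Conjecture

Let $\Sigma$ be the tight symmetric bimonoidal category of finite ordinals and permutations. It is obtained from $\mathsf{Sum}(\mathbf 1)$, with $\mathbf 1$ the terminal category, by erasing bracketing and zeros. The erasing functor is fully faithful and surjective on objects, and it strictly preserves the structure. So Lemma 2.3 and the Basis Principle hold for $\Sigma$, with $1$ as the only singleton.

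**Definition 5.1.** A *robust functor* between bimonoidal categories of the same type is a strong linear functor $G$ with a lax monoidal structure of that type,

$$G^2:GA\otimes GB\to G(A\otimes B),\qquad G^0:\mathbb 1\to G\mathbb 1,$$

such that $G^2$ is multilinear and $G^0$ is invertible. A *bimonoidal transformation* is a linear transformation that is also monoidal for $\otimes$. ◇

These are the notions in **[JY]**, with the additive constraints inverted. When there is a braiding, it suffices to impose each equation of (1.3) on $G^2$ in one variable. The other variable follows from (B4) and $G^2\circ\xi^\otimes=G\xi^\otimes\circ G^2$.

**Theorem 5.2.** *For each bimonoidal category $\mathsf C$ of any type, the category of robust functors $\Sigma\to\mathsf C$ and bimonoidal transformations is equivalent to the terminal category.*

*Proof.* We first construct an object. Define $J:\Sigma\to\mathsf{Sum}(\mathsf C)$ by sending $n$ to the left-bracketed sum of $n$ copies of $[\mathbb 1]$, and a permutation to the same bijection with identity components. Let all constraints of $J$ be the order-preserving bijections, with components $\lambda^\otimes_{\mathbb 1}$ for $J^2$ and identity components otherwise.

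The axioms of a robust functor hold on index sets by the definition of $\Sigma$. On components they compare canonical isomorphisms between products of copies of $\mathbb 1$, so they hold by Theorem 2.2(2) with $Y$ empty. Since $S$ is robust by Propositions 3.2 and 3.5, the composite $SJ$ is robust.

Now let $G,H:\Sigma\to\mathsf C$ be robust. A bimonoidal transformation $\theta:G\to H$ must have $\theta_1=H^0(G^0)^{-1}$. By Lemma 2.3, exactly one linear transformation has this component. It remains to check that

$$\theta_{mn}\circ G^2=H^2\circ(\theta_m\otimes\theta_n).$$

Both sides are multilinear, and the codomain is strong in each variable. So we may take $m=n=1$. The left unit axioms for $G$ and $H$ then give

$$\theta_1G^2(G^0\otimes1)=\theta_1\lambda^\otimes=\lambda^\otimes(1\otimes\theta_1)=H^2(H^0\otimes\theta_1)=H^2(\theta_1\otimes\theta_1)(G^0\otimes1).$$

Cancel the isomorphism $G^0\otimes 1$. ∎

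For flat $\mathsf C$, the symmetric and braided cases are Theorems I.7.8.1 and II.7.3.4 of **[JY]**. The tight plain case is due to Elgueta **[Elg21]**; see also **[CDH20]**.

## 6. Notes

**6.1 (The Theorems).** The symmetric coherence theorems are Laplaza's **[Lap72a, Lap72b]**. Their corrected statements, the plain versions, and the braided version appear in Volumes I and II of **[JY]**, written by Yau. We follow the numbering of the arXiv version. What is contributed here is the proof, together with the removal of flatness in Theorem 5.2.

**6.2 (Linearity).** Reading Laplaza's axioms as statements about monoidal functors and transformations is not new. Elgueta **[Elg21]** gives this dictionary in the tight case. Related descriptions are Guillou's weak enrichment **[Gui10]** and the multilinear functors of Elmendorf and Mandell **[EM06]**. Lemma 2.3 is a form of the universal property of free symmetric monoidal categories, and it is close to Epstein's coherence theorem **[Eps66]**. The redundancies in Lemma 1.7 are known from **[Lap72a, BG20, JY]**.

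**6.3 (Sums of Products).** The closest earlier conceptual treatment is Kelly's **[Kel74]**, which places non-invertible distributivity in a general theory of lax algebras and distributive laws. Definition 2.4 is a concrete form of the distributive law of products over sums, but we need none of that theory. Formal sums of formal products also underlie May's strictification **[May77**, Ch. VI**]**.

Up to the order of summands, the morphisms $\Delta$ and $\nu$ appear for tight plain categories in **[CDH20]**, where coherence is quoted from Laplaza. The simplification here comes from constructing $\Delta$ by linear extension. Each of its compatibilities is then either part of its construction or a check on singletons.

**6.4 (Normalization).** Proving coherence by a recursively defined map to normal forms, as in Lemma 4.4, is the method of Beylin and Dybjer **[BD96]** for monoidal categories. Niu's thesis **[Niu26]** develops a general framework for coherence, including weak distributivity, using rewriting theory and Newman's lemma.
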